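\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\renewcommand{\P}{\mathbb P}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\title[The free path length in a honeycomb]{On the rate of convergence of the free path length distribution in a honeycomb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Place discs of radius $\eps$ at the points of a periodic subset of a planar lattice, and let a particle leave the origin in a random direction. We prove that the repartition function of the rescaled free path length differs from its explicit limit by $O(\eps^{17/25-\delta})$. This covers the billiard in a regular hexagon started at the center, where the known error was $O(\eps^{1/8-\delta})$, and the billiard in a square started at any rational point. The exponent exceeds the value $2/3$ given by the spectral method. The gain comes from cancellation in sums of Kloosterman fractions over thin annuli, which also lowers the error term in the equidistribution of the roots of $\nu^2+1\equiv 0\pmod n$, $n\leqslant X$, to $O(X^{33/50+\delta})$. For the honeycomb we obtain the error $O(\eps^{1-\delta})$ in mean square over $\eps$.
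\end{abstract}

\maketitle

\section{Introduction}

The limiting distribution of the free path length in the periodic Lorentz gas has been studied through Farey fractions and Kloosterman sums \cite{BGZ,BZ,BU} and through homogeneous dynamics \cite{MS}. Boca and Gologan \cite{BG} treated a particle starting at the origin, with scatterers at the points of
\[
\Z^2_{(\ell)}=\{(m,n)\in\Z^2: m\not\equiv n \pmod \ell\}.
\]
They computed the limiting repartition function $G_\ell$ in terms of dilogarithms, with error $O(\eps^{1/8-\delta})$. The same error appears in Boca's work \cite{Bo} on the honeycomb with a random initial point. For the full lattice $\Z^2$, Bykovskii and Ustinov \cite{BU} obtained $O(\eps^{1/2-\delta})$. This paper improves both exponents for motion from the origin, and does so for every periodic subset of every lattice.

Let $\Lambda\subset\R^2$ be a lattice of covolume one, let $\ell\geqslant1$, and let $S\subseteq\Lambda$ be a nonempty set with $S+\ell\Lambda=S$. The \emph{scatterers} are the closed discs of radius $\eps$ centered at the points of $S\setminus\{0\}$. Let $\tau_{S,\eps}(\omega)\in(0,\infty]$ be the distance from the origin to the first scatterer in the direction $\vec\omega=e^{i\omega}$, and put
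\[
\P_{S,\eps}(\lambda)=\frac1{2\pi}\Big|\Big\{\omega\in[0,2\pi):\tau_{S,\eps}(\omega)>\frac\lambda\eps\Big\}\Big| .
\]

To describe the limit, let $\KK$ be the set of classes modulo $\ell\Lambda$ of pairs $(v,w)\in\Lambda^2$ with $\det(v,w)=1$. Thus $|\KK|=|\mathrm{SL}_2(\Z/\ell\Z)|$. For the class $\kappa$ of $(v,w)$ put $S_\kappa=\{(i,j)\in\Z^2: iv+jw\in S\}$. Let $k=k_\kappa\leqslant\ell$ be the least positive integer with $(k,0)\in S_\kappa$. A prime on a sum will mean that classes with no such $k$ are omitted. For $0\leqslant x<1$ and $r>0$ let $H_\kappa(x,r)$ be the measure of the set of $b\in[-1,1]$ such that
\begin{equation}\label{1.1}
\Big|\alpha b+\frac jr\Big|>1\quad\text{for all $(i,j)\in S_\kappa$ with $j\neq0$ and } \alpha:=\frac{i+jx}{k}\in(0,1).
\end{equation}
Only the finitely many pairs with $|j|\leqslant 2r$ impose a condition. Define
\begin{equation}\label{1.2}
G_S(\lambda)=1-\frac1{\zeta(2)|\KK|}\sideset{}{'}\sum_{\kappa\in\KK}\frac1{k_\kappa}\int_0^{\lambda/k_\kappa}\!\!\int_0^1H_\kappa(x,r)\,dx\,dr .
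\end{equation}

Let $\theta=\theta_\ell\geqslant0$ be the least number such that all nonzero Laplace eigenvalues on $\Gamma(\ell)\backslash\HH$ are at least $\frac14-\theta^2$. It is known that $\theta\leqslant\frac7{64}$ for all $\ell$ \cite{KS}, and that $\theta=0$ for $\ell\leqslant226$ \cite{BLS}. Throughout, $\lambda_0\geqslant1$ is fixed and $\delta>0$ is arbitrarily small, not always the same. Implied constants may depend on $\Lambda,\ell,\lambda_0$ and $\delta$.

\begin{theorem}\label{T1}
Uniformly for $0\leqslant\lambda\leqslant\lambda_0$ the following hold.

{\em (i)} As $\eps\to0^+$,
\[
\P_{S,\eps}(\lambda)=G_S(\lambda)+O\big(\eps^{\frac{17}{25}-\delta}\big).
\]

{\em (ii)} As $\eta\to0^+$,
\[
\bigg(\frac1\eta\int_\eta^{2\eta}\big|\P_{S,\eps}(\lambda)-G_S(\lambda)\big|^2d\eps\bigg)^{1/2}\ll\eta^{1-2\theta-\delta}.
\]
\end{theorem}

For $S=\Z^2_{(\ell)}$, uniqueness of the limit gives $G_S=G_\ell$. So part (i) replaces $\frac18$ by $\frac{17}{25}$ in \cite[Theorem 1(ii)]{BG}, unconditionally and for every $\ell$. The auxiliary statement \cite[Theorem 1(i)]{BG}, on vertical scatterers and short intervals of directions, is neither used nor treated here.

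The exponent in (i) cannot exceed $1$. Indeed \eqref{1.2} gives $G_S(\lambda)=1-c_S\lambda$ on $[0,\frac12]$ with $c_S>0$, whereas $\P_{S,\eps}(\lambda)=1$ when $\lambda$ is a small multiple of $\eps$. We expect (i) to hold with the error $O(\eps^{1-\delta})$, but we do not prove this. Part (ii) establishes that rate on average whenever $\theta=0$.

Consider next billiards with circular pockets of radius $\eps$ at the corners. Let $\P^{\,\mathrm{hex}}_\eps$ be the repartition function of $\eps$ times the exit time from the regular hexagon of side one, for motion starting at the center.

\begin{theorem}\label{T2}
Uniformly for $0\leqslant\lambda\leqslant\lambda_0$,
\[
\P^{\,\mathrm{hex}}_\eps(\lambda)=G_3\Big(\frac{2\lambda}{\sqrt3}\Big)+O\big(\eps^{\frac{17}{25}-\delta}\big).
\]
The root mean square of the error over $\eps\in[\eta,2\eta]$ is $O(\eta^{1-\delta})$.
\end{theorem}

Define $\P^\square_{\mathbf x,\eps}$ in the same way for the unit square and the initial point $\mathbf x$. Points such as $(\frac1n,0)$ were left open in \cite{BG}. The existence of the limit for them is contained in \cite{MS}.

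\begin{theorem}\label{T3}
Let $\mathbf x\in\frac1n\Z^2$ be a point of the unit square other than a corner, and let $S=n\Z^2-n\mathbf x\subset\Z^2$. Uniformly for $0\leqslant\lambda\leqslant\lambda_0$,
\[
\P^\square_{\mathbf x,\eps}(\lambda)=G_S(n^2\lambda)+O_n\big(\eps^{\frac{17}{25}-\delta}\big).
\]
For the center of the square the main term equals $G_2(2\lambda)$.
\end{theorem}

These results rest on a lattice point estimate. For $\det(v,w)=1$ put $x(v,w)=\langle v,w\rangle/|v|^2$. For $\kappa\in\KK$ and an interval $J\subseteq[0,1)$ put
\[
E_\kappa(R,J)=\#\big\{(v,w)\in\kappa:|v|\leqslant R,\ x(v,w)\in J\big\}-\frac{6|J|R^2}{\pi|\KK|}.
\]

\begin{theorem}\label{T4}
Uniformly in $J$ and $R,R_0>0$,
\[
E_\kappa(R,J)\ll R^{\frac{33}{25}+\delta}\qquad\text{and}\qquad
\frac1{R_0}\int_{R_0}^{2R_0}E_\kappa(R,J)^2\,dR\ll R_0^{2+4\theta+\delta}.
\]
\end{theorem}

Take $\Lambda=\Z^2$ and $\ell=1$. Since there is one class of positive forms of discriminant $-4$, the map $(v,w)\mapsto(|v|^2,\langle v,w\rangle)$ is four-to-one onto the pairs $(n,\nu)$ with $n\geqslant1$ and $n\mid\nu^2+1$. This gives

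\begin{corollary}\label{C1}
The number of pairs $(n,\nu)$ with $1\leqslant n\leqslant X$, $\nu^2+1\equiv0\pmod n$ and $\nu/n\in J$ is $\frac3{2\pi}|J|X+O(X^{\frac{33}{50}+\delta})$.
\end{corollary}

For the Weyl sums attached to these roots Hooley \cite{Ho} obtained the exponent $\frac34$, and Bykovskii \cite{By} and Hejhal \cite{He} obtained $\frac23$. The numbers $x(v,w)$ are the real parts of a modular orbit, as observed by Risager and Rudnick \cite{RR}, and $\frac23$ is also the exponent in Good's general theory \cite{Go}. It corresponds to $R^{4/3}$ in Theorem \ref{T4} and to $\eps^{2/3}$ in Theorem \ref{T1}. We know of no earlier power saving over it in Theorem \ref{T4} or Corollary \ref{C1}. In related hyperbolic counting problems there is a logarithmic saving at Heegner points \cite{CCLR}, and square root cancellation for almost every base point \cite{CD,Vo}.

The spectral method smooths the condition $|v|\leqslant R$ and estimates a thin annulus trivially. We find cancellation in that annulus. As in work on the circle problem \cite{IM}, it is cut into segments parallel to nearly tangent lattice vectors $u$. Each segment carries an incomplete Kloosterman sum of modulus $q=\det(v,u)$ and length about $q^{2/5}$, too short for completion. Heath-Brown's $q$-analogue of van der Corput's method \cite{HB} applies if $q$ has a factor near $q^{1/3}$, but a positive proportion of moduli have none. The new point is that $u$ may be chosen in many ways, and that almost every $v$ lies on the expected number of segments with a good modulus. This is proved by a variance argument of the kind used by Tur\'an and K\'atai \cite{Ka}.

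\section{The contribution of a thin annulus}

Replacing $\ell\in\{1,2\}$ by $4$ changes neither $G_S$ nor $\theta$, and splits $E_\kappa$ into finitely many terms of the same kind. So we assume $\ell\geqslant3$ from now on. We write $e(t)=e^{2\pi it}$ and $\sigma_0$ for the divisor function. A bar denotes a modular inverse, and $v^\perp$ is the rotation of $v$ by $\frac\pi2$. If $\det(v,w)=1$ and $x=x(v,w)$, then
\begin{equation}\label{2.1}
w=xv+\frac{v^\perp}{|v|^2}.
\end{equation}

Fix $\kappa$ and write $E=E_\kappa$. The first components of the pairs in $\kappa$ form the set $V$ of all primitive vectors in one class modulo $\ell\Lambda$. For $v\in V$ the vector $w$ is determined up to $\ell\Z v$. Hence $x(v):=x(v,w)$ is defined in $\R/\ell\Z$, and we regard $J$ as an arc of that circle. M\"obius inversion gives
\begin{equation}\label{2.2}
\#\{v\in V:|v|\leqslant R\}=\frac{6\ell R^2}{\pi|\KK|}+O(R\log R),\qquad R\geqslant2.
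\end{equation}
Put $g_h(v)=e(hx(v)/\ell)$ for $v\in V$, and $g_h(v)=0$ for $v\in\Lambda\setminus V$.

The first lemma is a form of Heath-Brown's estimate \cite{HB}.

\begin{lemma}\label{L1}
Let $d$ be squarefree, $r\geqslant1$ and $(d,kr)=1$. Let $\Phi$ be an $r$-periodic function on $\Z$ with $|\Phi|\leqslant1$, and $I$ an interval of length at most $N$, where $N\geqslant1$. Then
\[
\Sigma:=\sum_{a\in I,\ (a,d)=1}\Phi(a)\,e\Big(\frac{k\bar a}d\Big)\ll d^\delta\big(N^{1/2}r^{1/2}+N^{1/2}d^{1/4}+Nd^{-1/4}\big).
\]
\end{lemma}

\begin{proof}
We may assume $r\leqslant N$. Let $K=[N/r]$. Put $\xi(a)=e(k\bar a/d)$ if $a\in I$ and $(a,d)=1$, and $\xi(a)=0$ otherwise. Then $K\Sigma=\sum_a\Phi(a)\sum_{i=1}^K\xi(a+ir)$, where $O(N)$ values of $a$ contribute. By Cauchy's inequality,
\[
|\Sigma|^2\ll\frac NK\sum_{0\leqslant j<K}\Big|\sum_a\xi(a+jr)\overline{\xi(a)}\Big| .
\]
The term $j=0$ gives $O(Nr)$. For $j\geqslant1$ let $b=(j,d)$. The complete sum
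\[
\sum_{\substack{a\bmod d\\ (a(a+jr),d)=1}}e\Big(\frac{k\,\overline{a+jr}-k\bar a+na}d\Big)
\]
factors over the primes $p\mid d$. If $p\nmid j$, the phase is a rational function of bounded degree with two simple poles, and the factor is $O(\sqrt p)$ by Weil's bound \cite{We}. If $p\mid j$, the factor is a Ramanujan sum, of modulus at most $(n,p)$. So the complete sum is $\ll d^\delta(d/b)^{1/2}(n,b)$. Completing the sum over $a$, we get
\[
\sum_a\xi(a+jr)\overline{\xi(a)}\ll d^\delta\Big(\frac db\Big)^{1/2}\Big(\frac{Nb}d+\sum_{1\leqslant n\leqslant d}\frac{(n,b)}n\Big)\ll d^{\delta}\Big(N\Big(\frac bd\Big)^{1/2}+d^{1/2}\Big).
\]
Since $\sum_{1\leqslant j<K}(j,d)^{1/2}\leqslant K\sigma_0(d)$, the lemma follows.
\end{proof}

\begin{lemma}\label{L2}
Let $u,u'\in\Lambda$ with $\det(u',u)=1$. Let $h,m,d\geqslant1$ be integers with $(d,\ell m)=1$, and put $q=md$. There is an $\ell m$-periodic function $\Phi$ with $|\Phi|\leqslant1$ such that, for all $v=qu'+au$ with $a\in\Z$,
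\[
g_h(v)=\Phi(a)\,\one_{(a,d)=1}\,e\Big(-\frac{h\,\overline{\ell ma}}d\Big)+O\Big(\frac{h|u|}{q|v|}\Big).
\]
\end{lemma}

\begin{proof}
We have $v\in V$ exactly when $(a,d)=1$, $(a,m)=1$ and $v$ lies in the right class modulo $\ell\Lambda$. The last two conditions depend only on $a$ modulo $\ell m$. Put $\Phi=0$ on the classes modulo $\ell m$ that contain no $a$ with $v\in V$.

Suppose $v\in V$, and choose $w=q'u'+a'u$ with $(v,w)\in\kappa$. Then $qa'-aq'=1$. Taking the determinant of \eqref{2.1} with $u$ gives $|x(v,w)-q'/q|\leqslant|u|/(q|v|)$. Moreover $q'\equiv-\bar a\pmod d$, so
\[
e\Big(\frac{hq'}{\ell q}\Big)=e\Big(\frac{hq'\bar d}{\ell m}\Big)\,e\Big(-\frac{h\,\overline{\ell ma}}d\Big).
\]
It remains to see that $q'$ modulo $\ell m$ depends only on $a$ modulo $\ell m$. Let $(a_1,q_1',a_1')$ be a second such triple with $a_1\equiv a\pmod{\ell m}$. As $a_1'\equiv a'\pmod\ell$ and $m\mid q$, the two determinant equations give $a(q'-q_1')\equiv0\pmod{\ell m}$. As $q_1'\equiv q'\pmod\ell$, also $q(q'-q_1')\equiv0\pmod{\ell m}$. Since $(a,q)=1$, we conclude that $q'\equiv q_1'\pmod{\ell m}$.
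\end{proof}

Let $Z$ be large, and divide the plane into $[Z^8]$ equal sectors with vertex $0$. To a sector with central unit vector $\mathbf n$ attach the Euclidean norm
\[
\|y\|=\big(Z^6\langle y,\mathbf n\rangle^2+Z^{-10}\det(\mathbf n,y)^2\big)^{1/2}.
\]
It satisfies
\begin{equation}\label{2.3}
|\det(y,y')|\leqslant Z^2\|y\|\,\|y'\|.
\end{equation}

\begin{lemma}\label{L3}
For all but $O(Z^6)$ sectors there is a set $\UU$ of pairwise non-parallel primitive vectors $u\in\Lambda$ with $\|u\|\asymp1$ and $|\UU|\gg Z^2$.
\end{lemma}

\begin{proof}
Let $e_1,e_2$ be a reduced basis of $\Lambda$ for this norm, and put $M_i=1/\|e_i\|$. Then $M_1\geqslant M_2$, $M_1M_2\asymp Z^2$, and $\|m_1e_1+m_2e_2\|\asymp|m_1|/M_1+|m_2|/M_2$.

If $M_2\geqslant1$, take the vectors $m_1e_1+m_2e_2$ with $(m_1,m_2)=1$, $1\leqslant m_1\leqslant M_1$ and $M_2\leqslant m_2\leqslant2M_2$. As $M_1\gg Z\gg M_2$, their number is
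\[
\sum_{m_2}\Big(M_1\frac{\varphi(m_2)}{m_2}+O(\sigma_0(m_2))\Big)\gg M_1M_2 .
\]

If $M_2<1$, then $\|e_1\|\ll Z^{-2}$. Thus $|e_1|\ll Z^3$ and $|\langle e_1,\mathbf n\rangle|\ll Z^{-5}$. A given vector $e_1$ satisfies the last inequality for $O(1+Z^3/|e_1|)$ sectors. Summing over the nonzero lattice vectors of length $O(Z^3)$ gives $O(Z^6)$.
\end{proof}

\begin{proposition}\label{P1}
Let $R=Z^{25}$, $0\leqslant W\leqslant Z^9$ and $1\leqslant h\leqslant Z$. Then
\[
\sum_{R<|v|\leqslant R+W}g_h(v)\ll Z^{33+\delta}.
\]
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of points of $\Lambda$ in the annulus and in one sector. For $v\in\Omega$ we have $\langle v,\mathbf n\rangle=R+O(Z^9)$ and $\det(\mathbf n,v)\ll Z^{17}$. Hence
\[
\|v-R\mathbf n\|\ll Z^{12},\qquad|\Omega|\ll Z^{26}.
\]
The exceptional sectors of Lemma \ref{L3} contribute $O(Z^{32})$. For each of the others we shall prove
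\begin{equation}\label{2.4}
\sum_{v\in\Omega}g_h(v)\ll Z^{25+\delta},
\end{equation}
which suffices.

Let $u\in\UU$. Since $1\ll|u|\ll Z^5$ and $\langle u,\mathbf n\rangle\ll Z^{-3}$, we may choose the sign of $u$ so that $1\ll\det(\mathbf n,u)\ll Z^5$. By \eqref{2.3}, the integers $q=\det(v,u)$ with $v\in\Omega$ lie in an interval $Q_u$ of length $O(Z^{14})$, on which $Z^{25}\ll q\ll Z^{30}$. Each line $\det(v,u)=q$ meets $\Omega$ in at most two runs of consecutive lattice points. Each run has $O(Z^{12})$ points, because $\|u\|\gg1$.

Call a prime $p$ \emph{large} if $Z^{10}<p\leqslant2Z^{10}$. Let $f(q)$ be the number of large primes dividing $q$, so that $f\ll1$ on $Q_u$. Put
\[
\mu=\sum_{p\text{ large}}\frac1p\asymp\frac1{\log Z},\qquad A(v)=\frac1{\mu|\UU|}\sum_{u\in\UU}f(\det(v,u)).
\]

We first show that $A$ is close to $1$ on average. Let $u_1\neq u_2$ belong to $\UU$. Then $1\leqslant|\det(u_1,u_2)|\ll Z^2$ by \eqref{2.3}. Along a run parallel to $u_2$ the number $\det(v,u_2)$ is constant, while $\det(v,u_1)$ moves in an arithmetic progression whose difference is divisible by no large prime. So for each large $p$ the sum of $\one_{p\mid\det(v,u_1)}-1/p$ over the run is $O(1)$. There are $O(Z^{10})$ large primes and $O(Z^{14})$ runs, whence
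\[
\sum_{v\in\Omega}\big(f(\det(v,u_1))-\mu\big)\big(f(\det(v,u_2))-\mu\big)\ll Z^{24}.
\]
For $u_1=u_2$ this sum is $O(Z^{26})$. As $|\UU|\gg Z^2$, we obtain $\sum_{v\in\Omega}(A(v)-1)^2\ll Z^{24}\log^2Z$. Cauchy's inequality now gives
\begin{equation}\label{2.5}
\sum_{v\in\Omega}|A(v)-1|\ll Z^{25}\log Z.
\end{equation}

It remains to estimate $\sum_{v\in\Omega}A(v)g_h(v)$. Fix $u\in\UU$, and let $\Sigma_q$ be the sum of $g_h(v)$ over the $v\in\Omega$ with $\det(v,u)=q$. Trivially $\Sigma_q\ll Z^{12}$. By \eqref{2.5}, the bound \eqref{2.4} will follow from
\begin{equation}\label{2.6}
\sum_{q\in Q_u,\ f(q)>0}|\Sigma_q|\ll Z^{25+\delta}.
\end{equation}
Only $O(Z^{10})$ integers of $Q_u$ are divisible by the square of a large prime, and they contribute $O(Z^{22})$. For any other $q$ in \eqref{2.6} choose a large prime $p\mid q$. Write $q=pcd$, where $d$ is the product of the primes that divide $q$ exactly once and do not divide $\ell hp$. Then
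\[
(d,\ell hpc)=1,\qquad Z^{15}/c\ll d\ll Z^{20},\qquad c\ll Z^{20},
\]
and $c$ is a squarefull number times a divisor of $\ell h$. Apply Lemma \ref{L2} with $m=pc$; its error terms add up to $O(1)$ along the line. Then apply Lemma \ref{L1} with $r=\ell pc$ and $N\asymp Z^{12}$. Together with the trivial bound this gives
\[
\Sigma_q\ll Z^{11+\delta}\min\{c^{1/2},Z\}.
\]
There are $O(y^{1/2})$ squarefull numbers up to $y$. Hence $c$ takes $O(Z^{10+\delta})$ values, and the sum of $c^{-1/2}$ over them is $O(Z^\delta)$. Each $c$ divides $O(1+Z^{14}/c)$ integers of $Q_u$. So these $q$ contribute
\[
\ll Z^{11+\delta}\sum_c\big(Z+Z^{14}c^{-1/2}\big)\ll Z^{25+\delta}.
\]
This proves \eqref{2.6}.
\end{proof}

The annulus contains $O(Z^{34})$ lattice points. The Erd\H os--Tur\'an inequality \cite[Chapter 1]{Mo} with $[Z]$ frequencies, Proposition \ref{P1} and \eqref{2.2} therefore give

\begin{corollary}\label{C2}
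For large $R$ and $0\leqslant W\leqslant R^{9/25}$ we have $E(R+W,J)-E(R,J)\ll R^{\frac{33}{25}+\delta}$.
\end{corollary}

\section{The contribution of the smoothed disc}

This section follows the classical spectral method \cite{Go,Iw}; for mean square estimates of the same type see \cite{Ch}. We include the details because uniformity in $J$ is needed.

The group $\Gamma=\Gamma(\ell)$ acts freely on $\HH$, and $\Gamma_\infty$ is generated by $z\mapsto z+\ell$. View lattice vectors as complex numbers, fix $(v_0,w_0)\in\kappa$, and put $z_0=w_0/v_0$. The pairs in $\kappa$ form one $\Gamma$-orbit, and $w/v=x(v,w)+i|v|^{-2}$ by \eqref{2.1}. So for an $\ell$-periodic function $F$ on $\HH$ the series $\PP F(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}F(\gamma z)$ satisfies
\begin{equation}\label{3.1}
\PP F(z_0)=\sum_{v\in V}F\big(x(v)+i|v|^{-2}\big).
\end{equation}

Let $\psi_\varpi$ run through an orthonormal basis of Maass cusp forms and through the Eisenstein series on the critical line, and let $d\varpi$ be the spectral measure. Write $\frac14+t_\varpi^2$ for the eigenvalue, and
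\[
\rho_\varpi(n)\sqrt y\,K_{it_\varpi}(2\pi|n|y/\ell)\,e(nx/\ell)
\]
for the $n$-th Fourier term, $n\neq0$. For $T=0,1,2,\ldots$ let $\|\cdot\|_T$ be the $L^2(d\varpi)$ norm over the range $T\leqslant|t_\varpi|<T+1$. Exceptional eigenvalues belong to the range $T=0$.

The residual spectrum of $\Gamma$ consists of the constants. Hence a function in $C_c^\infty(\Gamma\backslash\HH)$ of mean zero equals pointwise its expansion in the $\psi_\varpi$ \cite[Theorems 7.3 and 11.3]{Iw}. We also use
\begin{equation}\label{3.2}
\#\{\gamma\in\Gamma_\infty\backslash\Gamma:\operatorname{Im}\gamma z>Y\}\ll1+Y^{-1},\qquad\|\psi_\varpi(z_0)\|_T^2\ll1+T .
\end{equation}
The first bound is uniform in $z$ \cite[Lemma 2.10]{Iw}. The second is the local Weyl bound. It follows from the pre-trace formula \cite[Theorem 7.4]{Iw} with the test function $h_0(t-T)+h_0(t+T)$. Here $h_0$ is even, nonnegative on $\R$ and at least $1$ on $[-1,1]$, and its Fourier transform has such small support that only the identity contributes.

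The next lemma is a weak form of the spectral large sieve \cite{DI}.

\begin{lemma}\label{L4}
For $M\geqslant\frac12$ and complex numbers $b_n$ supported on $M<|n|\leqslant2M$,
\[
\Big\|e^{-\pi|t_\varpi|/2}\sum_nb_n\overline{\rho_\varpi(n)}\Big\|_T^2\ll(1+T)M\sum_n|b_n|^2.
\]
\end{lemma}

\begin{proof}
Let $s=2+iT$ and $F(z)=y^s\sum_nb_n|n|^{s-1/2}e^{-2\pi|n|y/\ell}e(nx/\ell)$. Put $\beta(y)=\min\{1,My\}^2$. By \eqref{3.2}, $\sum_\gamma\beta(\operatorname{Im}\gamma z)\ll M$ for all $z$. Cauchy's inequality, unfolding and Parseval's identity in $x$ give
\[
\|\PP F\|_{L^2(\Gamma\backslash\HH)}^2\ll M\int_0^\infty\!\!\int_0^\ell\frac{|F(z)|^2}{\beta(y)}\,\frac{dx\,dy}{y^2}\ll M\sum_n|b_n|^2 .
\]
Unfolding and the Mellin transform of $e^{-y}K_{it}(y)$ give, with $t=t_\varpi$,
\[
\langle\PP F,\psi_\varpi\rangle=\ell\sqrt\pi\Big(\frac\ell{4\pi}\Big)^{s-\frac12}\,\frac{\Gamma(s-\frac12+it)\Gamma(s-\frac12-it)}{\Gamma(s)}\sum_nb_n\overline{\rho_\varpi(n)}.
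\]
For $T\leqslant|t|<T+1$ the gamma quotient has modulus $\asymp(1+T)^{-1/2}e^{-\pi|t|/2}$, by Stirling's formula. Bessel's inequality completes the proof.
\end{proof}

We write $\widetilde\phi(s)=\int_0^\infty\phi(y)y^{s-1}dy$.

\begin{lemma}\label{L5}
Let $R\geqslant2$, and let $\phi$ be smooth and supported in $[\frac1{16}R^{-2},R^{-1}]$. Let $F(z)=\phi(y)\sum_{0<|n|\leqslant R}a_ne(nx/\ell)$ with $a_n\ll1/|n|$. Then
\[
\PP F(z_0)\ll R^{1+2\theta+\delta}\|\phi\|_\infty+\log R\sum_{k\geqslant0}\frac{(2R)^{2k}}{k!}\sum_{T\geqslant1}T^{1/2}\max_{T\leqslant|t|\leqslant T+1}\big|\widetilde\phi(2k-\tfrac12+it)\big| .
\]
\end{lemma}

\begin{proof}
The function $\PP F$ has mean zero, so by \eqref{3.2}
\begin{equation}\label{3.3}
\PP F(z_0)\ll\sum_{T\geqslant0}(1+T)^{1/2}\,\|\langle\PP F,\psi_\varpi\rangle\|_T .
\end{equation}
Unfolding gives $\langle\PP F,\psi_\varpi\rangle=\ell\sum_na_n\overline{\rho_\varpi(n)}I_{t_\varpi}(|n|)$, where
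\[
I_t(\nu)=\int_0^\infty\phi(y)y^{-3/2}K_{it}(2\pi\nu y/\ell)\,dy.
\]
Split the sum over $n$ into $O(\log R)$ ranges $M<|n|\leqslant2M$. In each of them $M\sum|a_n|^2\ll1$.

For $T=0$ we have $|K_{it}(y)|+y|K_{it}'(y)|\ll y^{-\theta-\delta}$ when $0<y\leqslant3$. Hence
\[
|I_t(\nu)|+\nu|I_t'(\nu)|\ll R^{1+2\theta+\delta}\|\phi\|_\infty,\qquad1\leqslant\nu\leqslant R.
\]
Partial summation, Minkowski's inequality and Lemma \ref{L4} give the first term of the lemma.

For $T\geqslant1$ put $t=|t_\varpi|$. The power series of $K_{it}$ gives
\[
I_t(\nu)=\frac12\sum_\pm\sum_{k\geqslant0}\frac{(-1)^k\Gamma(\mp it-k)}{k!}\Big(\frac{\pi\nu}\ell\Big)^{2k\pm it}\widetilde\phi(2k-\tfrac12\pm it),
\]
and $|\Gamma(\mp it-k)|\leqslant|\Gamma(it)|\ll T^{-1/2}e^{-\pi t/2}$. Separate $n$ from $t$ by writing
\[
|n|^{\pm it}=M^{\pm i(t-T)}|n|^{\pm iT}\sum_{m\geqslant0}\frac{(\pm i(t-T))^m}{m!}\Big(\log\frac{|n|}M\Big)^m.
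\]
Applying Lemma \ref{L4} for each $k$, $m$ and sign, we find
\[
\|\langle\PP F,\psi_\varpi\rangle\|_T\ll\log R\sum_{k\geqslant0}\frac{(2R)^{2k}}{k!}\max_{T\leqslant|t|\leqslant T+1}\big|\widetilde\phi(2k-\tfrac12+it)\big|.
\]
Insert this in \eqref{3.3}.
\end{proof}

Fix a smooth nonincreasing function $\chi_0$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $U\geqslant1$ put $\chi(s)=\chi_0(U(s-1))$ and
\[
E^\sharp(R,J)=-\int E(Rs,J)\chi'(s)\,ds .
\]
This is an average of $E(R',J)$ over $R\leqslant R'\leqslant R+R/U$.

\begin{proposition}\label{P2}
For large $R_0$ and $1\leqslant U\leqslant R_0$,
\[
E^\sharp(R_0,J)\ll R_0^{1+\delta}\big(R_0^{2\theta}+U^{1/2}\big),\qquad\frac1{R_0}\int_{R_0}^{2R_0}E^\sharp(R,J)^2\,dR\ll R_0^{2+4\theta+\delta}.
\]
\end{proposition}

\begin{proof}
For $R_0\leqslant R\leqslant2R_0$ put
\[
\phi_1(y)=\chi(y^{-1/2})\Big(1-\chi_0\big(\sqrt{R_0/y}-1\big)\Big),\qquad\phi_R(y)=\phi_1(R^2y).
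\]
Then $\phi_1$ is supported in $[\frac14,R_0]$, and $\phi_R$ in $[\frac1{16}R_0^{-2},R_0^{-1}]$. We have $\phi_R(|v|^{-2})=\chi(|v|/R)$ except for the $O(R_0)$ vectors with $|v|\leqslant4\sqrt{R_0}$. So \eqref{2.2} gives
\[
E^\sharp(R,J)=\sum_{v\in V}\Big(\one_J(x(v))-\frac{|J|}\ell\Big)\phi_R(|v|^{-2})+O(R_0\log R_0).
\]
Selberg's trigonometric polynomials of degree $[R_0]$ majorize and minorize $\one_J$ on $\R/\ell\Z$. They have mean $|J|/\ell+O(1/R_0)$, and their other coefficients satisfy $a_n^\pm\ll1/|n|$ \cite[Chapter 1]{Mo}. Put $F_R^\pm(z)=\phi_R(y)\sum_{n\neq0}a_n^\pm e(nx/\ell)$. By \eqref{3.1},
\[
|E^\sharp(R,J)|\leqslant\max_\pm|\PP F_R^\pm(z_0)|+O(R_0\log R_0).
\]
We have $\int|\phi_1'|\ll1$ and $\int y|\phi_1''|\,dy\ll U$. Integrating by parts once and twice we get, uniformly in $k\geqslant0$ and $|t|\geqslant1$,
\begin{equation}\label{3.4}
\widetilde\phi_1(2k-\tfrac12+it)\ll R_0^{2k}|t|^{-1}(1+|t|/U)^{-1}.
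\end{equation}
Also $\widetilde\phi_R(s)=R^{-2s}\widetilde\phi_1(s)$. Since $\sum_{T\geqslant1}T^{-1/2}(1+T/U)^{-1}\ll U^{1/2}$, Lemma \ref{L5} gives the first estimate.

For the second we use duality. Let $g$ have norm one in $L^2([R_0,2R_0],dR/R)$. Then $\int g(R)\PP F_R^\pm(z_0)\,dR/R$ is the quantity of Lemma \ref{L5}, with parameter $R_0$, for $\phi=\int g(R)\phi_R\,dR/R$. We have $\|\phi\|_\infty\leqslant1$ and
\[
\big|\widetilde\phi(2k-\tfrac12+it)\big|=R_0^{1-4k}\big|\widetilde\phi_1(2k-\tfrac12+it)\,\widehat g_k(t)\big|,\qquad\widehat g_k(t)=\int g(R)\Big(\frac R{R_0}\Big)^{1-4k-2it}\frac{dR}R .
\]
By the inequalities of Sobolev and Plancherel, uniformly in $k$,
\[
\sum_{T\geqslant1}\max_{T\leqslant|t|\leqslant T+1}|\widehat g_k(t)|^2\ll\int_\R\big(|\widehat g_k|^2+|\widehat g_k'|^2\big)\,dt\ll1 .
\]
Now use \eqref{3.4}, Cauchy's inequality in $T$, and $\sum_{T\geqslant1}T^{-1}(1+T/U)^{-2}\ll\log R_0$. Lemma \ref{L5} then gives $O(R_0^{1+2\theta+\delta})$ for every $g$, as required.
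\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For bounded $R$ we have $E(R,J)\ll R^2$, so we may assume that $R$ and $R_0$ are large. For the first bound take $R_0=R$ and $U=R^{16/25}$. Corollary \ref{C2} gives $E(R,J)=E^\sharp(R,J)+O(R^{33/25+\delta})$. Proposition \ref{P2} gives $E^\sharp(R,J)\ll R^{33/25+\delta}$, because $2\theta\leqslant\frac7{32}<\frac8{25}$. For the second bound take $U=R_0$. Then $E(R,J)=E^\sharp(R,J)+O(R_0)$ trivially on $[R_0,2R_0]$, and Proposition \ref{P2} applies again.
\end{proof}

\section{End of the proof of Theorem \ref{T1}}

We sort the directions according to the first scatterer that they meet.

\begin{lemma}\label{L6}
For small $\eps$ and $0\leqslant\lambda\leqslant\lambda_0$,
\[
1-\P_{S,\eps}(\lambda)=\frac{\eps^2}{2\pi}\sideset{}{'}\sum_{\kappa\in\KK}\ \sum_{\substack{(v,w)\in\kappa,\ 0\leqslant x(v,w)<1\\ k_\kappa\eps|v|\leqslant\lambda}}\frac{H_\kappa(x(v,w),\eps|v|)}{k_\kappa\eps|v|}+O(\eps).
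\]
\end{lemma}

\begin{proof}
Every primitive $v$ has exactly one partner $w$ with $\det(v,w)=1$ and $x=x(v,w)\in[0,1)$. Let $\kappa$ be the class of this pair. Among the scatterers centered at positive multiples of $v$, the one at $kv$ with $k=k_\kappa$ hides all the others.

If this scatterer is met first, then $k|v|-\eps\leqslant\tau_{S,\eps}\leqslant k|v|$. An annulus of radius $\varrho$ and width $\eps$ contains $O(1+\varrho)$ centers, whose discs subtend angles $O(\eps/(1+\varrho))$. So, at the cost of $O(\eps)$, the condition $\eps\tau_{S,\eps}\leqslant\lambda$ may be replaced by $k\eps|v|\leqslant\lambda$.

Put $r=\eps|v|$, and let $\vartheta$ be the angle from $\vec\omega$ to $v$. The directions that meet the disc at $kv$ are parametrized by $b\in[-1,1]$, through $k|v|\sin\vartheta=b\eps$ and $\cos\vartheta>0$. We have
\[
|d\omega|=\frac{\eps\,db}{k|v|\cos\vartheta},\qquad\cos\vartheta=1+O(\eps^2|v|^{-2}).
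\]
For $u=iv+jw$ and $\alpha=(i+jx)/k$, formula \eqref{2.1} gives
\begin{equation}\label{4.1}
u=\alpha kv+\frac{jv^\perp}{|v|^2},\qquad\det(\vec\omega,u)=\eps\Big(\alpha b+\frac{j\cos\vartheta}r\Big).
\end{equation}
Distinct lattice points within $\eps$ of the line $\R\vec\omega$ have projections on it at distance $\gg1$. As $\vartheta\ll\eps$, these projections are in the same order as the projections on $v$. So the disc at $u\in S\setminus\{0\}$ is met before the disc at $kv$ exactly when $0<\alpha<1$ and $|\det(\vec\omega,u)|\leqslant\eps$. By the minimality of $k$ this forces $j\neq0$. Thus $kv$ is met first exactly when \eqref{1.1} holds with $j\cos\vartheta/r$ in place of $j/r$.

Pairs with $|j|>3r$ impose no condition in either form. There remain $O(1)$ pairs. For them $|j|/|v|\leqslant3\eps$, and since $|u|\gg1$, \eqref{4.1} gives
\begin{equation}\label{4.2}
\alpha\gg|v|^{-1}.
\end{equation}
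So the two forms of \eqref{1.1} differ on a set of $b$ of measure $O(\eps^2/|v|)$. The directions that meet $kv$ first therefore have measure
\[
\frac\eps{k|v|}H_\kappa(x,r)+O\Big(\frac{\eps^3}{|v|^2}\Big).
\]
The error terms add up to $O(\eps^3\log\frac1\eps)$.
\end{proof}

Let $\eta$ be small and $\eta\leqslant\eps\leqslant2\eta$. Fix $\kappa$, and put $k=k_\kappa$ and $r_0=\lambda/k$; we may assume $\lambda>0$. Define $H^*$ like $H_\kappa$, but with $\alpha^*=\max\{\alpha,\eta^2\}$ in place of $\alpha$ in the expression $|\alpha b+j/r|$. By \eqref{4.2} this changes no term in Lemma \ref{L6}. It changes the integral in \eqref{1.2} by $O(\eta^2)$.

Solving the inequalities gives $H^*=\max\{b_+-b_-,0\}$, where
\[
b_+=\min\Big\{1,\ \min_{j<0}\frac{|j|/r-1}{\alpha^*}\Big\},\qquad b_-=\max\Big\{-1,\ \max_{j>0}\frac{1-j/r}{\alpha^*}\Big\},
\]
and $(i,j)$ runs over the pairs in \eqref{1.1} with $|j|\leqslant3\lambda_0$. As a function of $r$, $H^*$ is continuous, nonincreasing and piecewise smooth, and it equals $2$ for $r\leqslant\frac12$.

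Let $\partial_r$ denote the right derivative. One of the fractions above contributes to $\partial_rH^*$ only if its value lies in $[-1,1]$, that is, if $|r-|j||\leqslant r\alpha^*$. Its derivative has modulus $|j|/(r^2\alpha^*)$. Hence $F(x,r)=H^*(x,r)/(kr)$ satisfies, for $0<r\leqslant\lambda_0$,
\begin{equation}\label{4.3}
|F|\leqslant\frac2r,\qquad|\partial_rF|\ll B(r):=\frac1{r^2}+\sum_{1\leqslant j\leqslant3\lambda_0}\min\Big\{\frac1{\eta^2},\frac1{|r-j|}\Big\}.
\end{equation}

For fixed $r$, the interval $[0,1)$ splits into $O(1)$ intervals, possibly reduced to points, on which $F(\cdot,r)$ and $\partial_rF(\cdot,r)$ are rational functions of bounded degree. Indeed, the formula for these functions changes only where some $\alpha$ equals $0$, $\eta^2$ or $1$, or where two of the $O(1)$ competing expressions, or their $r$-derivatives, change order. Consequently, if $f$ is one of these two functions and $c>0$, each set $\{x:\pm f(x)>c\}$ is a union of $O(1)$ intervals. These intervals depend on $\eta$ but not on $\eps$.

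On $[0,1)\times(0,\infty)$ consider the signed measure
\[
\nu_\eps=\eps^2\sum_{\substack{(v,w)\in\kappa\\0\leqslant x(v,w)<1}}\delta_{(x(v,w),\,\eps|v|)}-\frac{12}{\pi|\KK|}\,r\,dx\,dr .
\]
It satisfies $\nu_\eps(J\times(0,t])=\eps^2E_\kappa(t/\eps,J)$. By Lemma \ref{L6} and \eqref{1.2}, the difference $G_S(\lambda)-\P_{S,\eps}(\lambda)$ equals, up to $O(\eta)$, the sum over $\kappa$ of $\frac1{2\pi}$ times
\begin{equation}\label{4.4}
\int_{r\leqslant r_0}F\,d\nu_\eps=\int_{r\leqslant r_0}F(x,r_0)\,d\nu_\eps-\int_0^{r_0}\bigg(\int_{r\leqslant t}\partial_rF(x,t)\,d\nu_\eps\bigg)dt .
\end{equation}

For part (i), let $\|\cdot\|_*$ be the supremum over $\eps\in[\eta,2\eta]$ and put $a=\frac{33}{25}+\delta$. For part (ii), let it be the root mean square over this interval and put $a=1+2\theta+\delta$. In both cases Theorem \ref{T4} gives
\[
\big\|\nu_\eps(J\times(0,t])\big\|_*\ll\eta^{2-a}t^a,\qquad t>0 .
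\]
For $f$ as above write $f=\int_0^{\|f\|_\infty}(\one_{f>c}-\one_{f<-c})\,dc$. Minkowski's inequality then gives
\[
\Big\|\int_{r\leqslant t}f(x)\,d\nu_\eps\Big\|_*\ll\|f\|_\infty\,\eta^{2-a}t^a .
\]
By \eqref{4.3}, and because $a>1$, the norm of \eqref{4.4} is
\[
\ll\eta^{2-a}\Big(r_0^{a-1}+\int_0^{\lambda_0}B(t)t^a\,dt\Big)\ll\eta^{2-a}\log\frac1\eta .
\]
This proves both parts of Theorem \ref{T1}.\qed

\section{From billiards to lattices with congruence constraints}

Two remarks suffice. First, suppose that $S$ lies in a lattice of covolume $A$. Rescaling the plane gives
\[
\P_{S,\eps}(\lambda)=\P_{S/\sqrt A,\ \eps/\sqrt A}(\lambda/A).
\]
Second, \eqref{1.2} depends only on the coordinates of the points of $S$ in a positively oriented basis, and not on the shape of the lattice.

The hexagon unfolds to the honeycomb whose vertices are $m(1,0)+n(\frac12,\frac{\sqrt3}2)$ with $m\not\equiv n\pmod3$. Here $A=\frac{\sqrt3}2$, $\ell=3$ and $\theta=0$. Theorem \ref{T2} therefore follows from Theorem \ref{T1}.

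The square with initial point $\mathbf x$ unfolds to $\Z^2-\mathbf x\subset\frac1n\Z^2$. Here $A=n^{-2}$ and $\ell=n$, which gives the first assertion of Theorem \ref{T3}. For the center, the unfolded corners are also the points $m(\frac12,-\frac12)+m'(\frac12,\frac12)$ with $m\not\equiv m'\pmod2$. This lattice has $A=\frac12$, so the limit is $G_2(2\lambda)$. (The arXiv version of \cite[Theorem 3]{BG} prints the argument as $\lambda/\sqrt2$; the scaling above gives $2\lambda$.) This completes the proof of Theorem \ref{T3}.

\end{document}
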